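# Optimal switching laws and polytope Lyapunov functions of almost all linear switching systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in every dimension, Lebesgue almost every finite family of real matrices has only subexponentially many products of nearly maximal growth. In particular, all stationary switching laws that attain the joint spectral radius have zero entropy. No positivity, domination or separation is assumed. The same holds for the lower spectral radius of almost every positive family. As a consequence, almost every positive system has $\varepsilon$-extremal polytope norms and antinorms with $\varepsilon^{-o(1)}$ vertices, against the general bound $\varepsilon^{-(d-1)/2}$, and both spectral radii can be computed in $\varepsilon^{-o(1)}$ operations. The proof combines an information-theoretic estimate, a quasi-analyticity lemma and the facial structure of extremal norms.

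**AMS subject classification:** 15A60, 37H15, 37A35, 93D30

## 1 Introduction

Consider a linear switching system (LSS) $\dot x(t)=A(t)x(t)$ in $\mathbb R^d$, where $A(t)$ takes values in a finite family $\mathcal A=\{A_1,\dots,A_m\}$. If switches occur only at multiples of a dwell time $\tau$, we get the discrete system
$$x_{k+1}=B_{\omega_k}x_k,\qquad \omega_k\in\{1,\dots,m\},$$
where $B_i=e^{\tau A_i}$. For a word $w=w_1\dots w_n$ put $|w|=n$ and $B_w=B_{w_n}\cdots B_{w_1}$. Stability and stabilizability of the family $\mathcal B=\{B_1,\dots,B_m\}$ are governed by the *joint* and the *lower spectral radius*,
$$\rho=\lim_{n\to\infty}\max_{|w|=n}\|B_w\|^{1/n},\qquad \check\rho=\lim_{n\to\infty}\min_{|w|=n}\|B_w\|^{1/n}.$$

Guglielmi, Laglia and Protasov [11] estimate the Lyapunov exponents of an LSS by means of polytopes that are $\varepsilon$-extremal for $\mathcal B$. Approximation theory guarantees such a polytope only with $O(\varepsilon^{-(d-1)/2})$ vertices. Yet for random positive systems of dimension 100 they typically need a few hundred. The usual explanation is that a typical family has very few optimal products. In the extreme case there is one dominant product with a unique simple leading eigenvalue, and the algorithm of [12] finds an exactly extremal polytope.

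This explanation has remained conjectural. Lagarias and Wang [16] conjectured that $\rho$ is always attained by a periodic switching law, which is false [6, 13]. Maesumi [17] conjectured that it is true for almost every family. More broadly, one expects typical optimal laws to have low complexity; see [4, 20]. Bochi and Rams [5] proved that they have zero entropy for dominated families of $2\times2$ matrices with a non-overlapping condition; see also [18]. For Birkhoff averages of generic Hölder or Lipschitz functions, zero entropy is due to Morris [19] and periodicity to Contreras [9]. Their proofs use perturbations that single out chosen long words. A family of matrices has only $md^2$ parameters, so such perturbations are not available. To our knowledge, no published result establishes low complexity for almost every family in a dimension $d\ge3$.

In this paper we prove the zero-entropy form of the conjecture for all $d$ and $m$ (Theorem 1), and its analogue for stabilizability of positive systems (Theorem 3). We do not prove periodicity. Zero entropy is nevertheless enough to remove the dimension from the exponent in the number of vertices (Theorems 4 and 5).

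The proof runs as follows. Suppose that an optimal law has positive entropy, so that a typical future admits many pasts. Each past determines a direction, and all these directions meet one face of the unit ball of an extremal norm.

1) Suppose these directions lie in a proper subspace. A stretch of $k$ letters carries only $o(k)$ bits of information about the matrices. Hence, for almost every family, the linear dependence holds to infinite order in the matrix entries.

2) By quasi-analyticity it then holds, with an exponentially small error, in a fixed complex neighbourhood of the family.

3) Positive entropy lets us eliminate the long contexts. We obtain a nonzero integer polynomial of comparatively low degree that is too small on that neighbourhood.

4) So the face is a facet. There are only countably many facets, and recurrence gives an algebraic relation between the matrix entries.

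The use of finite orders of vanishing in 1) is related to Hochman's treatment of exceptional parameters [14]. Step 2) is in the tradition of the quasi-analytic classes of Bernstein and Gonchar. Step 3) uses the box argument of Erdős [10] and a theorem of Breuillard, Green, Guralnick and Tao [7].

The paper is organized as follows. Section 2 treats general families and Section 3 stabilizability of positive ones. Section 4 contains the bounds for polytopes and an algorithm. Section 5 gives two examples. The quasi-analyticity lemma is proved in the Appendix.

Throughout, $d,m\ge2$, a family is a point of $\mathbb R^{N}$ with $N=md^2$, and "almost every" refers to Lebesgue measure. Norms are Euclidean unless stated otherwise, but $|z|=\max_i|z_i|$ for $z\in\mathbb C^N$. Constants $C,c,\dots$ are positive and never depend on a word or on its length. We use freely the theorems of Birkhoff, Kingman and Shannon–McMillan–Breiman, the ergodic decomposition and the variational principle [22].

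## 2 Optimal switching laws of general systems

### 2.1 Maximizing measures

A *stationary measure* is a probability measure $\mu$ on $\{1,\dots,m\}^{\mathbb Z}$ invariant under the shift $T$. We write $\mu(w)$ for the probability of a word, $h(\mu)$ for the entropy, and
$$\lambda(\mu)=\lim_{n\to\infty}\frac1n\sum_{|w|=n}\mu(w)\log\|B_w\| .$$
The measure is *maximizing* if $\lambda(\mu)=\log\rho$ and *minimizing* if $\lambda(\mu)=\log\check\rho$.

**Theorem 1.** *For almost every family $\mathcal B$, all maximizing measures have zero entropy, and*
$$\lim_{\gamma\to0+}\ \limsup_{n\to\infty}\ \frac1n\log\#\bigl\{w:\ |w|=n,\ \|B_w\|\ge e^{-\gamma n}\rho^n\bigr\}=0. \tag{1}$$

For even $p$, the spectral radius of $\sum_iB_i^{\otimes p}$ lies between $\rho^p$ and $m\rho^p$ [21, 3]. For a typical family the factor $m$ disappears in the limit.

**Corollary 1.** *For almost every family, $\rho\bigl(\sum_iB_i^{\otimes p}\bigr)/\rho^p\to1$ as $p\to\infty$ through even integers.*

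*Proof.* This spectral radius is at most $\limsup_n\bigl(\sum_{|w|=n}\|B_w\|^p\bigr)^{1/n}$. If $E(\gamma)$ is the upper limit in (1), then the ratio is at most $\max\{e^{E(\gamma)},me^{-\gamma p}\}$. Let $p\to\infty$ and then $\gamma\to0$. ∎

To prove Theorem 1, we first describe the set of full measure on which it holds.

### 2.2 Generic families

**Theorem A** ([7]). *The group $SL_d(\mathbb C)$ contains a free subgroup of rank two, all of whose non-abelian subgroups are Zariski dense.*

Passing to a subgroup, we get such a group with $m$ free generators $g_1,\dots,g_m$. We identify a word $w$ with the element $g_w=g_{w_n}\cdots g_{w_1}$. A triple $(u,u',u'')$ of words of the same length is *free* if $g_u^{-1}g_{u'}$ and $g_u^{-1}g_{u''}$ do not commute. For $1\le r<d$, put $V=\Lambda^r\mathbb R^d$ and $D=\dim V$.

**Lemma 1.** *(a) Let $U_1,\dots,U_s$ be free triples, where $s=D^2$. Among the words $u=u_1\dots u_s$ with $u_i\in U_i$, there are $D^2$ such that the determinant formed by the entries of the matrices $\Lambda^rB_u$ is a nonzero polynomial in $\mathcal B$.*

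*(b) If the entries of $\mathcal B$ are algebraically independent over $\mathbb Q$, and $u\ne u'$ have the same length, then $\Lambda^rB_u$ and $\Lambda^rB_{u'}$ have no common nontrivial invariant subspace.*

*(c) In a set $W$ of words of length $n$, the proportion of triples that are not free is at most $(4n+2)/\#W$.*

*Proof.* A Zariski dense subgroup acts irreducibly on $\Lambda^r\mathbb C^d$, so by Burnside's theorem it spans the full matrix algebra.

(a) Let $E_j$ be the span of the matrices $\Lambda^rg_{u_1\dots u_j}$, and let $E_0=\mathbb CI$. If $\dim E_j=\dim E_{j-1}$, then the spaces $(\Lambda^rg_u)E_{j-1}$, $u\in U_j$, coincide. Thus $E_{j-1}$ is invariant under left multiplication by a Zariski dense subgroup. It contains an invertible matrix, so it is the full algebra. Hence $E_s$ is the full algebra, and a suitable determinant is nonzero at $(g_1,\dots,g_m)$.

(b) The elements $g_u,g_{u'}$ do not commute. So some $D^2$ products of $\Lambda^rg_u$ and $\Lambda^rg_{u'}$ are linearly independent. The corresponding determinant is a nonzero integer polynomial, and it does not vanish at $\mathcal B$.

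(c) If $u\ne u'$, the centralizer of $g_u^{-1}g_{u'}$ is cyclic. It has at most $4n+1$ elements of reduced length at most $2n$. The triples with $u=u'$ have proportion $1/\#W$. ∎

For a sequence $\omega$, its *past* is $\omega^-=(\omega_i)_{i<0}$ and its *future* is $\omega^+=(\omega_i)_{i\ge0}$. Given a stationary measure $\mu$, draw a future according to $\mu$. Then draw pasts $\omega^-_0,\omega^-_1,\dots$ independently from the conditional distribution given this future. Denote the resulting probability by $\mathbb P$. Let $w_i^k$ be the word formed by the last $k$ letters of $\omega_i^-$.

Let $(w_0,\dots,w_q)$ be a tuple of words of length $k$. Its *test polynomials* are the coordinates of
$$(\Lambda^rB_{w_0})e_0\wedge\dots\wedge(\Lambda^rB_{w_q})e_q\ \in\ \Lambda^{q+1}V,$$
viewed as functions of $\mathcal B$. Here $1\le r<d$, and the $e_i$ are arbitrary standard basis vectors of $V$. These polynomials have degree $O(k)$, and their number does not depend on $k$. The tuple is *$(J,\alpha)$-regular at $\mathcal B$* if
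$$|\partial^\beta p(\mathcal B)|\le e^{\alpha|\beta|k}\,|p(\mathcal B)|$$
for all its test polynomials $p$ and all multi-indices with $|\beta|\le J$.

**Lemma 2.** *Almost every family $\mathcal B$ has the following property. For every stationary measure $\mu$ and all $q$, $J$ and $\alpha>0$,*
$$\mathbb P\bigl\{(w_0^k,\dots,w_q^k)\text{ is }(J,\alpha)\text{-regular at }\mathcal B\bigr\}\to1\qquad(k\to\infty).$$

The point is that $\mu$ is allowed to depend on $\mathcal B$.

*Proof.* It suffices to fix $q$, $J$, a rational $\alpha$, and a cube in $\mathbb R^N$.

For a polynomial $p$ of degree $n$ in one variable, the inequality $|p'|>R|p|$ can hold only within distance $n/R$ of a root. So it holds on a real set of measure at most $2n^2/R$. Apply this on coordinate lines to the test polynomials and their derivatives of order less than $J$. We find that each tuple is irregular on a subset of the cube of measure at most $Ck^2e^{-\alpha k}$.

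Let $\pi$ be a positive rational probability vector on the words of some length $n_0$. Let $\pi_k$ be the distribution on words of length $k$ made of independent $\pi$-blocks and a uniformly distributed remainder. By Fubini's theorem, Markov's inequality and the Borel–Cantelli lemma, almost every $\mathcal B$ satisfies
$$\pi_k^{\otimes(q+1)}\{\text{tuples irregular at }\mathcal B\}\le e^{-\alpha k/2} \tag{2}$$
for each of the countably many $\pi$ and all large $k$.

Fix such a family, a measure $\mu$ of entropy $h$, and $\epsilon>0$. Take $n_0$ large and $\pi$ close to the distribution of $n_0$-words under $\mu$. Then
$$-\sum_{|w|=k}\mu(w)\log\pi_k(w)\le(h+\epsilon)k+C.$$
Given the future, the words $w_i^k$ are independent, and each has conditional entropy $hk$. So the tuple has entropy at least $(q+1)hk$. Its relative entropy with respect to $\pi_k^{\otimes(q+1)}$ is therefore at most $(q+1)(\epsilon k+C)$.

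For two distributions $P,P'$ and an event $S$, one has $P(S)\log(1/P'(S))\le \mathrm{KL}(P\,\|\,P')+\log2$. Together with (2), this bounds the probability of irregularity by $2(q+1)\epsilon/\alpha+o(1)$. Since $\epsilon$ is arbitrary, the lemma follows. ∎

**Definition 1.** A family is *generic* if its entries are algebraically independent over $\mathbb Q$ and it has the property of Lemma 2.

Thus almost every family is generic.

### 2.3 Pasts with a common future

Fix a generic family, an integer $1\le r<d$ and a number $t>0$. Put $M_i=t\Lambda^rB_i$. For $z\in\mathbb C^N$, let $M_i(z)$ be the same expression for the family $\mathcal B+z$.

**Definition 2.** An ergodic measure $\mu$ is *neutral* for $\{M_i\}$ if $C^{-1}\le\|M_w\|\le C$ whenever $\mu(w)>0$, and the top Lyapunov exponent of $\{\Lambda^2M_i\}$ with respect to $\mu$ is negative.

**Lemma 3.** *Let $\mu$ be neutral. There are constants $C,c,\delta_0$ with the following properties.*

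*(a) If $\mu(w)>0$ and $|z|\le\delta_0$, then $\|M_w(z)\|\le Ce^{C|w||z|}$.*

*(b) For almost every $\omega$ there is a line $L(\omega^-)\subset V$ such that, for all large $k$ and $w=\omega_{-k}\dots\omega_{-1}$,*
$$\max_{|z|\le\delta_0}\|\Lambda^2M_w(z)\|\le e^{-ck},\qquad \operatorname{dist}\bigl(M_wx,L(\omega^-)\bigr)\le Ce^{-ck}\|x\|.$$

*(c) For almost every $\omega$, the vectors $x$ with $M_{\omega_0\dots\omega_{k-1}}x\to0$ form a hyperplane $H(\omega^+)$.*

*Proof.* (a) Write $M_i(z)=M_i+O(|z|)$ and expand the product. All unperturbed stretches have bounded norm, so $\|M_w(z)\|\le C(1+C|z|)^{|w|}$.

(b) The function $\log\max_{|z|\le\delta_0}\|\Lambda^2M_w(z)\|$ is subadditive in $w$. For $\delta_0=0$, its mean over the words of some length is negative. By continuity this remains true for small $\delta_0>0$, and Kingman's theorem gives the first inequality.

Thus the second singular value of $M_w$ is $O(e^{-ck})$. Passing from $k$ to $k+1$ multiplies $M_w$ on the right by a bounded matrix, and the norm stays bounded below. So the leading left singular direction moves by $O(e^{-ck})$. Its limit is $L(\omega^-)$.

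(c) Apply the same argument to the transposed products. ∎

The next theorem is the main step.

**Theorem 2.** *Let $\mathcal B$ be generic, and let $\mu$ be a neutral measure of positive entropy. Then with positive probability the lines $L(\omega_1^-),\dots,L(\omega_D^-)$ span $V$.*

The support of $\mu$ need not carry a dominated splitting, so these lines need not depend analytically on the matrices. The following lemma replaces analyticity. It is proved in the Appendix.

**Lemma 4.** *Let $f_k,g_k$ be polynomials on $\mathbb C^N$. Suppose that for $|z|\le\delta_0$, all large $k$ and all $l\ge k$,*

*(i) $|f_k(z)|,\ |g_k(z)|\le Ce^{Ck|z|}$ and $|g_k(0)|\ge1/C$;*

*(ii) $|f_k(z)g_l(z)-f_l(z)g_k(z)|\le Ce^{-ck+Cl|z|}$.*

*Suppose also that*

*(iii) for every $J$ there are infinitely many $k$ with $\max_{|\beta|\le J}|\partial^\beta f_k(0)|\le e^{-ck/2}$.*

*Then $\max_{|z|\le\delta}|f_k(z)|\le e^{-\eta k}$ for all large $k$, where $\eta>0$ and $\delta\in(0,1)$ depend only on $C,c,\delta_0$.*

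**Proof of Theorem 2.** Put $h=h(\mu)$. Let $q\ge1$ be the largest integer such that $L(\omega_1^-),\dots,L(\omega_q^-)$ are linearly independent with positive probability. Assume that $q<D$. Then $L(\omega_0^-),\dots,L(\omega_q^-)$ are almost surely dependent.

*Step 1. The dependence extends to a neighbourhood.* For a word $w$, choose a standard basis vector $e(w)$ that maximizes $\|M_we\|$. Put $y_i^k(z)=M_{w_i^k}(z)\,e(w_i^k)$. Almost surely, for large $k$, the vector $y_i^k(0)$ has norm at least $1/C$ and lies within $Ce^{-ck}$ of $L(\omega_i^-)$.

Let $\psi_i$ be a coordinate functional of largest modulus on $L(\omega_i^-)$, and let $\psi$ be any coordinate functional on $\Lambda^{q+1}V$. Define
$$f_k=\psi(y_0^k\wedge\dots\wedge y_q^k),\qquad g_k=\prod_{i=0}^q\psi_i(y_i^k).$$
We check that the hypotheses of Lemma 4 hold almost surely, with nonrandom constants.

Condition (i) follows from Lemma 3(a) and the choice of the $\psi_i$.

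For (ii), write $y_i^l(z)=M_{w_i^k}(z)x$, where $\|x\|\le Ce^{Cl|z|}$. Lemma 3(b) gives $\|y_i^k\wedge y_i^l\|\le Ce^{-ck+Cl|z|}$. A bound of the same form then holds for $\psi_i(y_i^l)y_i^k-\psi_i(y_i^k)y_i^l$. Now (ii) follows by multilinearity from
$$f_kg_l-f_lg_k=\psi\Bigl(\bigwedge_i\psi_i(y_i^l)\,y_i^k\Bigr)-\psi\Bigl(\bigwedge_i\psi_i(y_i^k)\,y_i^l\Bigr).$$

Since the lines are dependent, $|f_k(0)|\le Ce^{-ck}$. Moreover, $f_k(z)$ is a constant multiple of a test polynomial evaluated at $\mathcal B+z$. By Lemma 2, the tuple $(w_i^k)$ is almost surely $(J,c/(4J))$-regular for infinitely many $k$. This gives (iii).

By Lemma 4 and the choice of $q$, there are $p_0,c_0>0$ such that, for all large $k$, with probability at least $2p_0$,
$$\max_{\psi}\max_{|z|\le\delta}\bigl|\psi(y_0^k\wedge\dots\wedge y_q^k)\bigr|\le e^{-\eta k},\qquad \bigl\|y_1^k(0)\wedge\dots\wedge y_q^k(0)\bigr\|\ge c_0. \tag{3}$$
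Property (3) depends only on the tuple of words.

*Step 2. A box of words.* Put $s=D^2$ and $k=Kn$, where the integer $K>s$ will be chosen in Step 3 and $n\to\infty$. Take $\epsilon>0$ with $2\epsilon(q+1)K3^s<h/4$. Write
$$w_0^k=u_0u_1\dots u_s,\qquad |u_1|=\dots=|u_s|=n .$$

Let $W_l$ be the set of words of length $l$ with $\mu(w)\ge e^{-(h+\epsilon)l}$. Then $\#W_l\le e^{(h+\epsilon)l}$. By the Shannon–McMillan–Breiman theorem, $\mu(W_l)\to1$, and $\#W_l\ge e^{hl/2}$ for large $l$. Call a tuple *good* if it satisfies (3) and each of $u_0,\dots,u_s,w_1^k,\dots,w_q^k$ lies in the set $W_l$ of its length.

Apply Birkhoff's theorem to $-\log\mu(\omega_{-1}\mid\omega^+)$. With probability tending to one, it gives $\mu(w_i^k\mid\omega^+)\le e^{-(h-\epsilon)k}$ for all $i$. By conditional independence, the probability that these inequalities hold and a given tuple occurs is at most $e^{-(q+1)(h-\epsilon)k}$. Hence there are at least $p_0e^{(q+1)(h-\epsilon)k}$ good tuples.

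The *context* $(u_0,w_1^k,\dots,w_q^k,e(w_0^k))$ takes at most $De^{(h+\epsilon)((q+1)k-sn)}$ values. So for some context, the proportion of $(u_1,\dots,u_s)\in W_n^s$ that give a good tuple with this context is at least
$$\theta=(p_0/D)\,e^{-2\epsilon(q+1)k}.$$

Choose independent uniform triples $U_1,\dots,U_s\in W_n^3$. Apply Jensen's inequality once in each coordinate. It shows that, with probability at least $\theta^{3^s}$, all elements of $U_1\times\dots\times U_s$ give good tuples with this context. By the choice of $\epsilon$, we have $\theta^{3^s}>s(4n+2)e^{-hn/2}$ for large $n$. By Lemma 1(c), there is such a box in which all triples are free.

*Step 3. Elimination of the context.* With the context fixed, define a vector and a covector by
$$\zeta(z)=M_{u_0}(z)\,e(w_0^k),\qquad \xi(z):\ x\mapsto\psi\bigl(x\wedge y_1^k(z)\wedge\dots\wedge y_q^k(z)\bigr).$$
We have $\|\zeta(0)\|\ge1/C$, because a bounded matrix maps $\zeta(0)$ to $y_0^k(0)$. Since $q<D$, the second inequality in (3) allows us to choose $\psi$ with $\|\xi(0)\|\ge1/C$. So there are coordinates with $|\xi_i(0)\zeta_j(0)|\ge c_1$, where $c_1$ does not depend on $n$.

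For every word $u=u_1\dots u_s$ of the box, (3) gives
$$|\xi(z)M_u(z)\zeta(z)|\le e^{-\eta k},\qquad |z|\le\delta .$$
Take the $D^2$ words given by Lemma 1(a), and let $\Delta$ be their determinant. It is a nonzero integer polynomial of degree at most $rsD^2n$. Solve for the $D^2$ products $\xi_i\zeta_j$ by Cramer's rule:
$$|\Delta(\mathcal B+z)\,\xi_i(z)\,\zeta_j(z)|\le e^{C_1n-\eta k},\qquad |z|\le\delta, \tag{4}$$
where $C_1$ does not depend on $K$ or $n$.

Average the logarithm of (4) over the torus $|z_1|=\dots=|z_N|=\delta$. The mean of $\log|\xi_i\zeta_j|$ is at least its value at the origin, hence at least $\log c_1$. The mean of $\log|\Delta(\mathcal B+z)|$ is at least $\deg\Delta\cdot\log\delta$. To see this, use Jensen's formula in one variable after another, each time passing to the leading coefficient; the last coefficient is a nonzero integer. Therefore
$$\eta K\le C_1+rsD^2\log(1/\delta)+o(1).$$
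This is false if $K$ was chosen large enough. Hence $q=D$. ∎

### 2.4 Faces of extremal norms

The next two lemmas serve both stability and stabilizability.

**Lemma 5.** *Let $\mathcal B$ be generic, $\mu$ neutral, and $G\subset V$ a closed convex set with nonempty interior. Suppose that for almost every $\omega$ there is a linear functional $\ell$, depending only on $\omega^+$, such that $\ker\ell=H(\omega^+)$ and the hyperplane $\{\ell=1\}$ supports $G$ at a point of $L(\omega^-)$. Then $h(\mu)=0$.*

*Proof.* Suppose that $h(\mu)>0$. By Theorem 2, for a set of futures of positive measure, the face $G\cap\{\ell=1\}$ contains $D$ linearly independent vectors. So it is a facet. The relative interiors of facets are disjoint open subsets of $\partial G$, so there are at most countably many facets. Hence, for some hyperplane $H_0$, the set $S=\{\omega:H(\omega^+)=H_0\}$ has positive measure.

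By ergodicity, $\mu(S\cap T^{-n}S)\ge\mu(S)^2/2$ for infinitely many $n$. On this set the word $u=\omega_0\dots\omega_{n-1}$ satisfies $M_uH_0=H_0$. Since $\mu$ is ergodic and has positive entropy, $\max_{|u|=n}\mu(u)\to0$. Thus two distinct words of the same length preserve $H_0$, which contradicts Lemma 1(b). ∎

A *defect* is a function $\varphi\ge0$ on words such that $\varphi(uv)\ge\varphi(u)+\varphi(v)$. A word is *tight* if $\varphi(w)=0$. Subwords of a tight word are tight. By superadditivity, a stationary measure satisfies $\frac1n\sum_{|w|=n}\mu(w)\varphi(w)\to0$ if and only if all words of positive measure are tight. We then call the measure tight.

**Lemma 6.** *If all tight measures have zero entropy, then the upper exponential growth rate of $\#\{w:|w|=n,\ \varphi(w)\le\gamma n\}$ is at most $o(1)$ as $\gamma\to0$.*

*Proof.* Let $X$ be the subshift of sequences all of whose subwords are tight. By the variational principle, the number of words occurring in $X$ grows subexponentially.

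Fix $n_1$. By compactness there is $n_2$ such that any subword of length $n_1$ of a tight word, at distance at least $n_2$ from both ends, occurs in $X$. Since $n_1$ is arbitrary, the number $Z_n$ of tight words of length $n$ also grows subexponentially.

Fix $n_0$, and choose $b>0$ such that $\varphi\ge b$ on the non-tight words of length $n_0$. Cut a word with $\varphi(w)\le\gamma n$ into blocks of length $n_0$. At most $\gamma n/b$ blocks are not tight. So the number of such words is at most
$$(2Z_{n_0}+2)^{n/n_0}\,m^{n_0(\gamma n/b+1)}.$$
Let $n\to\infty$, then $\gamma\to0$, then $n_0\to\infty$. ∎

### Proof of Theorem 1

Let $\mathcal B$ be generic. It is irreducible by Lemma 1(b), so the products $\rho^{-|w|}B_w$ are bounded [1]. Almost all ergodic components of a maximizing measure are maximizing. So it suffices to consider an ergodic maximizing measure $\mu$. Let $r$ be the multiplicity of its top Lyapunov exponent.

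If $r=d$, then $\int\log|\det B_{\omega_0}|\,d\mu=d\log\rho\ge\max_i\log|\det B_i|$. The numbers $|\det B_i|$ are distinct, so $\mu$ uses only one letter.

Let $r<d$, and put $M_i=\rho^{-r}\Lambda^rB_i$. Define $\|x\|_*=\sup_w\|M_wx\|$, where the empty word is included. No $M_i$ increases this norm, so $\varphi(w)=-\log\|M_w\|_*$ is a defect. The top exponent of $\{M_i\}$ is zero and simple. Hence $\mu$ is tight and neutral.

For almost every $\omega$, the decreasing limit
$$F(x)=\lim_{k\to\infty}\|M_{\omega_0\dots\omega_{k-1}}x\|_*$$
is a seminorm with kernel $H(\omega^+)$. So $F=|\ell|$ for a linear functional $\ell$, and $|\ell|\le\|\cdot\|_*$.

By tightness, there is a vector $x_k$ with $\|x_k\|_*=\|M_{\omega_{-k}\dots\omega_{k-1}}x_k\|_*=1$. The norm equals one at all intermediate times as well. Let $v$ be a limit point of $M_{\omega_{-k}\dots\omega_{-1}}x_k$. Then $v\in L(\omega^-)$ and $\|v\|_*=F(v)=1$. Thus $\{\ell=1\}$ supports the unit ball at $v$ or at $-v$, and Lemma 5 gives $h(\mu)=0$.

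Finally, take the same defect with $r=1$. It equals $|w|\log\rho-\log\|B_w\|+O(1)$, so its tight measures are the maximizing ones. Lemma 6 gives (1). ∎

## 3 Stabilizability of positive systems

Let all entries of the $B_i$ be positive, as is the case for almost every nonnegative family. Inequalities between vectors are coordinatewise, and $\mathbf 1=(1,\dots,1)^T$. For a nonnegative matrix or vector, $|\cdot|_1$ is the sum of the entries.

Let $\kappa$ be $1/d$ times the smallest ratio of two entries of one matrix $B_i$. All row and column sums of a nonempty product $B_w$ are at least $\kappa|B_w|_1$. Consequently
$$\kappa|B_u|_1|B_v|_1\le|B_{uv}|_1\le|B_u|_1|B_v|_1,\qquad \check\rho^{\,|w|}\le|B_w|_1\le\kappa^{-1}\rho^{|w|}. \tag{5}$$

**Theorem B** (Birkhoff [2]). *There are $C$ and $\vartheta<1$, computable from the entries, with the following property. For every nonempty word $u$ and all nonzero $x,x'\ge0$, there is $t>0$ such that*
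$$tB_ux\le B_ux'\le(1+C\vartheta^{|u|})\,tB_ux.$$

In particular, the columns of $B_u$ are nearly proportional, and $\|\Lambda^2B_u\|\le C\vartheta^{|u|}\|B_u\|^2$.

**Theorem 3.** *For almost every positive family, all minimizing measures have zero entropy, and*
$$\lim_{\gamma\to0+}\ \limsup_{n\to\infty}\ \frac1n\log\#\bigl\{w:\ |w|=n,\ \|B_w\|\le e^{\gamma n}\check\rho^{\,n}\bigr\}=0 .$$

*Proof.* Let $\mathcal B$ be generic and put $M_i=B_i/\check\rho$. On the orthant define $f(x)=\inf_w|M_wx|_1$, where the empty word is included. This is an extremal antinorm in the sense of [12]: it is concave and homogeneous, and $f(M_ix)\ge f(x)$. By (5), $\kappa|x|_1\le f(x)\le|x|_1$. Nonempty words with $|M_w|_1>1/\kappa$ do not affect the infimum, so $f$ is Lipschitz.

The function
$$\varphi(w)=\log\min\{f(M_wx):\ f(x)=1\}$$
is a defect, and $\kappa^2|M_w|_1\le e^{\varphi(w)}\le\kappa^{-1}|M_w|_1$. So its tight measures are the minimizing ones. By Theorem B, an ergodic minimizing measure is neutral.

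For almost every $\omega$, consider the increasing limit $F(x)=\lim_kf(M_{\omega_0\dots\omega_{k-1}}x)$. It is finite and homogeneous, and $F\ge f$. Moreover, $F(x)=F(x')$ whenever $x-x'\in H(\omega^+)$. So $F$ is the restriction of a linear functional $\ell$ with kernel $H(\omega^+)$.

As in the proof of Theorem 1, tightness gives $v\in L(\omega^-)$ with $f(v)=F(v)=1$. Thus $\{\ell=1\}$ supports the convex set $\{x\ge0:f(x)\ge1\}$ at $v$. Lemmas 5 and 6 complete the proof. ∎

## 4 Polytope Lyapunov functions

Following [11], we call a polytope $P$ *$\varepsilon$-extremal* if $B_iP\subset(1+\varepsilon)\rho P$ for all $i$. An infinite polytope $Q$ is $\varepsilon$-extremal if $B_iQ\subset(1+\varepsilon)^{-1}\check\rho\,Q$. (In [11] the factor $1+\varepsilon$ is written $e^{\tau\varepsilon}$.) Below, $o(1)$ refers to $\varepsilon\to0$ for a fixed family.

### 4.1 General systems

Let $\nu$ be the largest $j\le d$ with $\rho(\Lambda^j\mathcal B)=\rho(\mathcal B)^j$. This is the number of directions that can grow at the maximal rate simultaneously. For positive families, $\nu=1$ by Theorem B.

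**Theorem C** ([8]). *Every compact convex subset of the unit ball of $\mathbb R^\nu$ is within Hausdorff distance $\varepsilon$ of a polytope with $O(\varepsilon^{-(\nu-1)/2})$ vertices.*

**Theorem 4.** *Almost every family has symmetric full-dimensional $\varepsilon$-extremal polytopes with at most $\varepsilon^{-(\nu-1)/2-o(1)}$ vertices.*

*Proof.* Let $\mathcal B$ be generic and $M_i=B_i/\rho$. Let $G_0$ be the convex hull of the vectors $\pm e_j$, and let $G$ be the closed convex hull of all the sets $M_wG_0$. Then $G$ is bounded and $M_iG\subset G$.

For any $n$, the body $G$ is the convex hull of the sets $M_wG_0$ with $|w|<n$ and the sets $M_wG$ with $|w|=n$. If $\|M_w\|$ is below a suitable constant, the corresponding set lies in $G_0$ and can be omitted. By (1), only $e^{o(n)}$ sets remain.

If $\nu<d$, then $\rho(\Lambda^{\nu+1}\{M_i\})<1$. So the singular value number $\nu+1$ of $M_w$ decays exponentially in $|w|$. Choose $n=O(\log(1/\varepsilon))$ so that each $M_wG$ with $|w|=n$ lies within $\varepsilon$ of a $\nu$-dimensional subspace. For $\nu=d$ this holds trivially.

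Approximate each remaining set $M_wG$ by Theorem C and symmetrize. Together with the remaining sets $M_wG_0$, this gives a polytope $P\supset G_0$ within distance $C\varepsilon$ of $G$. It has $e^{o(n)}\varepsilon^{-(\nu-1)/2}$ vertices. Both $P$ and $G$ contain $G_0$, so
$$M_iP\subset(1+C\varepsilon)G\subset(1+C\varepsilon)^2P .$$
It remains to rescale $\varepsilon$. ∎

### 4.2 Positive systems

For a finite set $S$ of positive vectors, the *monotone polytope* is $\operatorname{co}_-S=(\operatorname{co}S-\mathbb R^d_+)\cap\mathbb R^d_+$. The *infinite polytope* is $\operatorname{co}_+S=\operatorname{co}S+\mathbb R^d_+$.

**Theorem 5.** *In every dimension, almost every positive family has an $\varepsilon$-extremal monotone polytope and an $\varepsilon$-extremal infinite polytope, each with at most $\varepsilon^{-o(1)}$ vertices.*

*Proof.* Put $M_i=B_i/\rho$ in the first case and $M_i=B_i/\check\rho$ in the second. Take $n=O(\log(1/\varepsilon))$ with $(1+C\vartheta^n)^3<1+\varepsilon$. Let $W$ be the set of words $u$ with $1\le|u|\le n$ and
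$$\kappa^2\le|M_u|_1\le\kappa^{-2}. \tag{6}$$
By Theorems 1 and 3, $\#W\le e^{o(n)}$.

For a nonempty word $w$, let $u(w)$ consist of its last $\min\{n,|w|\}$ letters. If $u(w)\notin W$, then (5) gives $M_w\mathbf 1\le\mathbf 1$ in the first case and $M_w\mathbf 1\ge\mathbf 1$ in the second.

For $u\in W$, let $Y_u=\{M_w\mathbf 1:u(w)=u\}$. By Theorem B, these vectors are proportional up to the factor $1+C\vartheta^n$. In the first case choose $p_u\in Y_u$ of nearly maximal norm, so that $y\le(1+\varepsilon)p_u$ for all $y\in Y_u$. In the second case choose $p_u$ of nearly minimal norm, so that $y\ge(1+\varepsilon)^{-1}p_u$.

Let $S=\{\mathbf 1\}\cup\{p_u:u\in W\}$. Every vector $M_w\mathbf 1$ lies in $(1+\varepsilon)\operatorname{co}_-S$ in the first case, and in $(1+\varepsilon)^{-1}\operatorname{co}_+S$ in the second. The images of the points of $S$ under the $M_i$ are vectors of this form. Linearity and positivity give the required inclusions. ∎

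**Corollary 2.** *Fix a dwell time $\tau>0$. For almost every family $\mathcal A$, the conclusions of Theorems 1 and 4 hold for $e^{\tau\mathcal A}$. For almost every family of Metzler matrices, so do the conclusions of Theorems 3 and 5.*

*Proof.* The map $\mathcal A\mapsto e^{\tau\mathcal A}$ is analytic, and its Jacobian is nonzero at the origin. So it is a local diffeomorphism off a null set, and preimages of null sets are null. The exponential of a matrix with positive off-diagonal entries is positive. ∎

### 4.3 Algorithm (G) for computing the spectral radii of positive systems

Let $\beta$ be $\log\rho$ or $\log\check\rho$. The input is an integer $n$ and an estimate $\beta'$ with $|\beta'-\beta|\le1/(n+1)$.

*The first part.* Letter by letter, list the words of length $n+1$ all of whose nonempty prefixes $u$ satisfy
$$\bigl|\log|B_u|_1-|u|\beta'\bigr|\le1+2\log(1/\kappa).$$

*The second part.* Regard each listed word $w$ as an edge from $w_1\dots w_n$ to $w_2\dots w_{n+1}$, with weight $\log\bigl(|B_w|_1/|B_{w_1\dots w_n}|_1\bigr)$. Return the maximal cycle mean for $\rho$, or the minimal one for $\check\rho$. Karp's algorithm [15] finds it in time polynomial in the size of the graph.

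The estimate $\beta'$ is obtained by the same procedure, without pruning, for words of length $O(\log n)$. We count arithmetic operations, comparisons and logarithms.

**Theorem 6.** *For every positive family, Algorithm (G) returns $\beta$ with error at most $C\vartheta^n$. For almost every positive family, it reaches accuracy $\varepsilon$ in $\varepsilon^{-o(1)}$ operations.*

*Proof.* Consider an infinite path in the graph and the word it spells. By Theorem B, each increment of $\log|B_w|_1$ along this word differs from the weight of the current edge by at most $C\vartheta^n$. So all cycle means lie within $C\vartheta^n$ of $[\log\check\rho,\log\rho]$. It remains to find a path with growth rate $\beta$.

For $\check\rho$ use the defect of Section 3. For $\rho$ use the defect from the proof of Theorem 1 with $r=1$, built from the $\ell^1$-norm; the products are bounded by (5). In both cases tight words satisfy (6). Tight words of every length exist, since otherwise superadditivity would contradict the definition of $\beta$. So there is an infinite sequence all of whose subwords are tight. It is a path in the graph and has growth rate $\beta$.

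For almost every family, Theorems 1 and 3 show that only $e^{o(n)}$ prefixes pass the test. Computing $\beta'$ costs $n^{O(1)}$ operations. Take $n=O(\log(1/\varepsilon))$. ∎

## 5 Illustrative cases

*Example 1.* Let the $A_i$ have positive off-diagonal entries and zero column sums. Then the matrices $e^{\tau A_i}$ are positive and column stochastic. All $m^n$ products of length $n$ have $\ell^1$-norm one, and every stationary measure is both maximizing and minimizing. So the exceptional sets in Theorems 1 and 3 cannot be removed.

*Example 2.* For a suitable $\alpha>0$, the pair
$$\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad \alpha\begin{pmatrix}1&0\\1&1\end{pmatrix}$$
attains its joint spectral radius along a Sturmian sequence, but along no periodic one [13]. Up to the factor $\alpha$, it is the discretization with $\tau=1$ of the fibrillation example in [11]. Thus an optimal law of zero entropy does not by itself yield a periodic one.

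### Conclusion

For almost every system, in any dimension, the number of nearly optimal switching sequences is subexponential. For positive systems, this gives polytope Lyapunov functions whose size grows more slowly than any power of $1/\varepsilon$.

Several questions are left open. We have not proved Maesumi's conjecture, nor that $\nu\le2$ almost everywhere. The terms $o(1)$ are not effective, and they depend on the family and on the dwell time. Finally, Theorem 6 concerns Algorithm (G) and does not bound the running time of the algorithms of [11].

## Appendix

**Proof of Lemma 4.** We may assume that $C\ge1$. The proof has two steps. The first shows that $f_k$ is very small on a polydisc of radius about $1/k$. The second shows that this is impossible unless the conclusion holds.

*Step 1.* By (i) and the Schwarz lemma, there is $\delta_1\in(0,1)$ such that $|g_k|\ge1/(2C)$ for $|z|\le\delta_1/k$. On this polydisc $F_k=f_k/g_k$ is holomorphic and bounded by a constant $C'$. By (ii),
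$$|F_{k+1}-F_k|\le C'e^{-ck},\qquad |z|\le\delta_1/(k+1).$$

Let $F_{k,n}$ be the homogeneous part of $F_k$ of degree $n$, and let $\|F_{k,n}\|$ be its maximum modulus on $|z|=1$. Cauchy's estimate gives
$$\|F_{k+1,n}-F_{k,n}\|\le C'e^{-ck}\bigl((k+1)/\delta_1\bigr)^n. \tag{7}$$
So $F_{k,n}$ converges as $k\to\infty$. The Taylor coefficients of $1/g_k$ of a fixed order grow at most polynomially in $k$. Hence, by (iii), the limit is zero.

Summing (7) from $k$ to infinity, we get $\|F_{k,n}\|\le e^{-ck/2}$ for all $n\le k^{2/3}$ and large $k$. For the other $n$ we use $\|F_{k,n}\|\le C'(k/\delta_1)^n$. It follows that, for all large $k$,
$$|f_k(z)|\le e^{-k^{2/3}},\qquad |z|\le\delta_1/(3k). \tag{8}$$

*Step 2.* We first record a fact about functions of one variable. Let $f$ be holomorphic with $|f|\le e^s$ on $|z|\le3r$, and let $\max_{|z|\le r}|f|\ge e^{-s}$. Then, for $r'\le r$,
$$\text{the mean of }\log|f|\text{ over }|z|=r'\text{ is at least }s-15s\log(3r/r'). \tag{9}$$
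Indeed, $u=s-\log|f|$ is nonnegative and superharmonic, and $u\le2s$ at some point of $|z|\le r$. At that point the Poisson kernel of the circle $|z|=2r$ is at least $1/3$. So the mean of $u$ over this circle is at most $6s$. The circle means of $u$ are concave in the logarithm of the radius and nonnegative at radius $3r$. So the mean at radius $r'$ is at most $6s\log(3r/r')/\log(3/2)$, which proves (9).

Fix an integer $R\ge2$ with $15\log(3R^2)+4\le R^{1/2}$, and put
$$\eta=\frac{c}{2R^{1/2}},\qquad \delta=\min\Bigl\{\frac{\delta_0}3,\ \frac{\eta}{6CR},\ \frac12\Bigr\}.$$
Suppose that $|f_k(z_0)|>e^{-\eta k}$ for some large $k$ and some $z_0$ with $|z_0|=\delta$. Restrict all functions to the complex line through $0$ and $z_0$, and put
$$k_j=R^jk,\qquad r_j=\delta R^{-2j},\qquad s_j=\eta kR^{j/2}.$$
We claim that, for all $j\ge0$,
$$\max_{|z|\le r_j}|f_{k_j}|\ge e^{-s_j}. \tag{10}$$

This holds for $j=0$. Assume it for some $j$. On $|z|\le3r_j$ we have $Ce^{Ck_{j+1}|z|}\le Ce^{\eta k/2}\le e^{s_j}$. So on this disc $|f_{k_j}|$ and $|g_{k_j}|$ are at most $e^{s_j}$. Since $ck_j\ge2s_{j+1}$, condition (ii) also gives
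$$|f_{k_j}g_{k_{j+1}}-f_{k_{j+1}}g_{k_j}|\le e^{-ck_j+s_j}\le e^{-s_{j+1}}.$$

On the circle $|z|=r_{j+1}$, the mean of $\log|g_{k_{j+1}}|$ is at least $-\log C\ge-s_j$. Adding this to (9), we find a point of the circle where
$$|f_{k_j}g_{k_{j+1}}|\ge e^{-15s_j\log(3R^2)}\ge e^{4s_j-s_{j+1}}.$$
At this point $|f_{k_{j+1}}|\ge(e^{4s_j}-1)e^{-s_j}e^{-s_{j+1}}\ge e^{-s_{j+1}}$. This proves (10).

As $j\to\infty$, we have $r_j=o(1/k_j)$ and $s_j=O(k_j^{1/2})$. So (10) contradicts (8). Therefore $|f_k|\le e^{-\eta k}$ on $|z|=\delta$ for all large $k$, and the maximum principle completes the proof. ∎
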